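\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\tp}{^{\mathsf{T}}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\VC}{VC}
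\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}

\title{The minimax learning rates of bounded exponential families\\
and of graphical models with unknown graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sE$ be any $D$-dimensional exponential family with a bounded
sufficient statistic. We prove that the minimax total variation risk of
learning $\sE$ from $n$ samples lies within universal constant factors of
$\min\{1,\sqrt{D/n}\}$, whatever the statistic and the base measure. This
extends the theorem of Devroye, Mehrabian, and Reddad from Ising models to
every log-linear model on a finite set, including interactions of any order.
We also prove that normal and Ising models whose graph is an unknown member
of an arbitrary collection $\sG$ of graphs on $d$ vertices have rate
$\min\{1,\sqrt{(m+d+\log|\sG|)/n}\}$, where $m$ is the largest number of
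edges of a graph in $\sG$.
\end{abstract}

\tableofcontents

\section{Introduction}

Many models in statistical mechanics assign to each configuration a
probability whose logarithm is, up to normalization, linear in a list of
parameters. The Ising model is the best known of them. Spin systems with
many-body interactions, lattice gases with hard constraints, and the
log-linear models used for contingency tables all have the same form: they
are exponential families on finite sets.

Suppose that we see $n$ independent samples from an unknown member of such a
family. How accurately can we recover it in total variation distance?
Devroye, Mehrabian, and Reddad~\cite{DMR} answered this for Ising models and
for normal graphical models on a known graph with $d$ vertices and $m$ edges:
the optimal error has order $\min\{1,\sqrt{(m+d)/n}\}$. Their proof perturbs a
product distribution by a quadratic form. They asked what happens for forms
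of higher order, for which classes the Vapnik--Chervonenkis upper bound is
tight, and what the rate is when the graph is only partly known.

We show that neither the quadratic form nor the product distribution is
needed. For every exponential family with a bounded statistic, the dimension
alone determines the rate, at every sample size and with universal constants.
We then remove the assumption that the graph is known, in both the normal and
the Ising case, and find the rate for every possible collection of candidate
graphs.

\subsection{Main results}

We write $\sR_n(\sF)$ for the minimax total variation risk of a class $\sF$,
defined in Section~\ref{sec:prelim}. The notation $a\asymp b$ means that
$c_1b\le a\le c_2b$ for positive universal constants $c_1,c_2$.

Let $\mu$ be a nonzero finite measure on a space $\sX$, let $D\ge1$, and let
$T\colon\sX\to\R^D$ be bounded and measurable. Assume that
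$\langle\theta,T\rangle$ is $\mu$-a.e.\ constant only when $\theta=0$, which
just says that no parameter is redundant. The $\mu$-densities
\begin{equation}\label{eq:family}
 f_\theta(x)=e^{\langle\theta,T(x)\rangle-A(\theta)},\qquad
 A(\theta)=\log\int e^{\langle\theta,T\rangle}\dif\mu,\qquad\theta\in\R^D,
\end{equation}
form what we call a \emph{bounded exponential family of dimension $D$}. When
$\sX$ is finite, boundedness is automatic.

\begin{thm}[Main result for exponential families]\label{thm:exp}
There is a universal constant $c$ such that, for every bounded exponential
family $\sE$ of dimension $D$ and every $n\ge1$,
\[
 \frac1{1000}\min\Big\{1,\sqrt{D/n}\Big\}\le\sR_n(\sE)\le
 c\min\Big\{1,\sqrt{D/n}\Big\}.
\]
\end{thm}

The upper bound is standard, and the new part is the lower bound. It does not
involve the size of $T$, the measure $\mu$, or the Fisher information. Even
so, boundedness cannot be dropped (Proposition~\ref{prop:gamma}).

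A \emph{hypergraph} $H$ on $[d]=\{1,\dots,d\}$ is a set of nonempty subsets of
$[d]$. Put $x_S=\prod_{i\in S}x_i$, and let $\sJ_H$ be the class of
distributions on $\{-1,1\}^d$ with probabilities proportional to
$\exp\{\sum_{S\in H}w_Sx_S\}$, where $w\in\R^H$.

\begin{cor}\label{cor:examples}
Each of the following classes has minimax risk
$\asymp\min\{1,\sqrt{D/n}\}$.
\begin{enumerate}[label=(\roman*)]
\item The class $\sJ_H$, with $D=|H|$. More generally, the distributions
proportional to $g(x)\exp\{\sum_{S\in H}w_Sx_S\}$, for any fixed positive
function $g$ on $\{-1,1\}^d$.
\item The strictly positive Markov random fields on a graph whose $i$th vertex
has $q_i\ge2$ states, with $D=\sum_K\prod_{i\in K}(q_i-1)$. The sum is over all
nonempty cliques $K$, maximal or not.
\item The hard-core models on a graph with $d$ vertices, with $D=d$. Here an
independent set $I$ has probability proportional to $\prod_{i\in I}\lambda_i$,
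for unknown $\lambda_1,\dots,\lambda_d>0$.
\end{enumerate}
\end{cor}

Both parts of the Ising theorem \cite[Theorem~1.3]{DMR} are special cases of
(i). Taking for $H$ all sets of size $k$ gives the rate
$\min\{1,(\binom dk/n)^{1/2}\}$, with constants independent of $k$. This solves
the first open problem of~\cite{DMR}. The factor $g$ allows some of the
parameters of an Ising model to be frozen at arbitrary values, in which case
the class may be far from every product distribution.

We turn to unknown graphs. For a nonempty collection $\sG$ of graphs on $[d]$,
let $\sF_\sG$ be the class of nondegenerate normal distributions on $\R^d$ for
which some $G\in\sG$ contains every pair $\{i,j\}$, $i\ne j$, at which the
inverse covariance matrix is nonzero. Let $\sF'_\sG$ be the zero-mean subclass.
Write $E(G)$ for the edge set of $G$ and
$H(G)=E(G)\cup\{\{1\},\dots,\{d\}\}$. The Ising classes with and without an
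external field are $\sI_\sG=\bigcup_{G\in\sG}\sJ_{H(G)}$ and
$\sI'_\sG=\bigcup_{G\in\sG}\sJ_{E(G)}$.

\begin{thm}[Main result for unknown graphs]\label{thm:graphs}
Let $n,d\ge1$.
\begin{enumerate}[label=(\roman*)]
\item For every nonempty collection $\sG$ of graphs on $[d]$, with
$m=\max_{G\in\sG}|E(G)|$,
\[
 \sR_n(\sF_\sG)\asymp\sR_n(\sF'_\sG)\asymp
 \min\bigg\{1,\sqrt{\frac{m+d+\log|\sG|}{n}}\bigg\}.
\]
\item For every nonempty collection $\sH$ of hypergraphs on $[d]$, with
$m=\max_{H\in\sH}|H|$,
\[
 \sR_n\Big(\bigcup_{H\in\sH}\sJ_H\Big)\asymp
 \min\bigg\{1,\sqrt{\frac{m+\log|\sH|}{n}}\bigg\}.
\]
In particular, $\sI_\sG$ has the rate in \textup{(i)}, and $\sI'_\sG$ has that
rate with the term $d$ deleted.
\end{enumerate}
\end{thm}

The normal theorem \cite[Theorem~1.1]{DMR} is the case $|\sG|=1$ of (i). We
assume no symmetry of $\sG$ and no separation between its members: the term
$\log|\sG|$ is necessary however much the graphs overlap.

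\begin{cor}\label{cor:graphs}
Let $d\ge2$. The classes $\sF_\sG$, $\sF'_\sG$, and $\sI_\sG$ have minimax risk
$\asymp\min\{1,\sqrt{L/n}\}$, where
\begin{enumerate}[label=(\roman*)]
\item $L=d+m\log(d^2/m)$ if $\sG$ consists of all graphs with $m$ edges,
$1\le m\le\binom d2$;
\item $L=d+m+\log(d!/|\Aut(G)|)$ if $\sG$ consists of all relabelings of a
graph $G$ with $m$ edges and automorphism group $\Aut(G)$;
\item $L=d\log d$ if $\sG$ consists of all trees.
\end{enumerate}
\end{cor}

These follow by counting. For (i), use $(P/m)^m\le\binom Pm\le(eP/m)^m$ with
$P=\binom d2$; for (ii), the orbit--stabilizer theorem; and for (iii), Cayley's
formula. Together they answer every part of the third open problem
of~\cite{DMR}. In case (i), \cite[Theorem~1.4]{DMR} places $L$ between $m+d$ and
$(m+d)\log d$. Neither is the right order in general, as one sees by taking $m$
near $d^2/\log d$.

After reviewing earlier work and collecting some tools, we prove
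Theorem~\ref{thm:exp} in Section~\ref{sec:exp} and Theorem~\ref{thm:graphs} in
Section~\ref{sec:graphs}. The two proofs are independent.
Section~\ref{sec:discussion} lists some remaining questions.

\subsection{Related work}

The closest work is~\cite{DMR}. Our upper bounds use the same method, namely
Yatracos' minimum distance estimate in the form given by Devroye and
Lugosi~\cite{DL}. Upper bounds for general exponential families in Hellinger
distance appear in Baraud and Birg\'e~\cite{BB}. Matching lower bounds in total
variation are known for particular families, such as all distributions on a
finite set~\cite{HJW} and all normal distributions~\cite{ABHLMP,DMR}. For
general exponential families on finite sets, Stewart~\cite{Stewart} bounds the
risk of parameter estimation from below in terms of the eigenvalues of the
Fisher information. We know of no earlier lower bound on the total variation
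risk that holds for all bounded families and depends only on $D$ and $n$.

Among unknown graphs, trees have received the most attention. For Ising models
on trees, Koehler~\cite{Koehler} proved that order $d\log d/\eps^2$ samples are
needed for error $\eps$ (see also \cite[Appendix~D]{BBK}), and Daskalakis and
Pan~\cite{DP} showed that the Chow--Liu algorithm attains this. Thus the Ising
case of Corollary~\ref{cor:graphs}(iii) is not new. Trees over larger alphabets
are treated in~\cite{BGPV}, normal trees in~\cite{WGTAB}, and efficient
estimation of other Ising classes in~\cite{DKY}.

Lower bounds over a collection of supports usually start from many supports
that are far apart in Hamming distance. The sparse Gilbert--Varshamov bound
\cite[Chapter~4]{RH} provides these when all supports of a given size are
allowed, and it could replace our packing lemma in
Corollary~\ref{cor:graphs}(i). Wang, Lou, and Pananjady~\cite{WLP} treat general
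collections in principal component analysis, under an assumption that limits
their overlaps. Our Lemma~\ref{lem:weights} avoids such assumptions by giving
different coordinates different magnitudes.

The proof of Theorem~\ref{thm:exp} draws on several older ideas. Integrating by
parts against a prior is the idea behind the van Trees inequality~\cite{GL}.
Finding a well-behaved exponential tilt by a volume argument in the space of
means is a device of Klartag~\cite{Klartag}. Lemma~\ref{lem:third} was suggested
by toric geometry, where Abreu's formula for the scalar curvature~\cite{Abreu}
is integrated by parts over the moment polytope~\cite{Donaldson}. No result from
these four papers is needed below.

\section{Preliminaries}\label{sec:prelim}

For functions $f,g$ on a measure space $(\sX,\mu)$, let
$\TV(f,g)=\frac12\int|f-g|\dif\mu$. For densities, let
$\KL(f\|g)=\int f\log(f/g)\dif\mu$. Neither quantity depends on the choice of
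dominating measure. An \emph{estimator} is a real-valued function $\hat f(x)$,
jointly measurable in $x$, the samples $X_1,\dots,X_n$, and possibly some
independent randomness. We set
\[
 \sR_n(\sF)=\inf_{\hat f}\sup_{f\in\sF}\E\TV(\hat f,f),
\]
where the samples are independent with density $f$. This is at most $1$ and is
monotone in $\sF$. Logarithms are natural, $|\cdot|$ is the Euclidean norm when
applied to a vector, and $c$ denotes a positive universal constant that may
change from one statement to the next.

The \emph{Yatracos class} of $\sF$ consists of the sets $\{f>g\}$ with
$f,g\in\sF$. The \emph{VC-dimension} $\VC(\sA)$ of a class of sets $\sA$ is the
largest $k$ for which $\sA$ cuts out all $2^k$ subsets of some $k$-point set.

\begin{thm}[{\cite[Section~8.1]{DL}}]\label{thm:vc}
If $\sF$ has Yatracos class $\sA$, then $\sR_n(\sF)\le c\sqrt{\VC(\sA)/n}$.
\end{thm}

The next two lemmas are standard. We include the short derivations of the forms
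that we use.

\begin{lem}\label{lem:union}
Let $V_1,\dots,V_J$ be vector spaces of real functions, each of dimension at
most $v$. The class of all sets $\{u>0\}$ with $u\in V_1\cup\dots\cup V_J$ has
VC-dimension at most $4(v+\log J)$.
\end{lem}

\begin{proof}
The sets arising from a single $V_j$ have VC-dimension at most $v$
\cite[Theorem~7.2]{Dudley}. By Sauer's lemma \cite[Chapter~4]{DL}, the number of
subsets that they cut out of $k$ points is at most
$\sum_{i\le v}\binom ki\le2^v\sum_i\binom ki2^{-i}=2^v(3/2)^k$. If the whole class
cuts out all subsets, then $(4/3)^k\le J2^v$, and $\log(4/3)>1/4$.
\end{proof}

\begin{lem}[Fano, Le Cam]\label{lem:fano}
Let $f_1,\dots,f_M\in\sF$, with $M\ge2$. If $\TV(f_i,f_j)\ge\alpha$ and
$n\KL(f_i\|f_j)\le\frac18\log M$ for all $i\ne j$, then
$\sR_n(\sF)\ge\alpha/10$.
\end{lem}

\begin{proof}
Draw the true index $i$ uniformly, and guess it by choosing the $f_j$ nearest to
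$\hat f$. A wrong guess forces $\TV(\hat f,f_i)\ge\alpha/2$. If $M\ge3$, Fano's
inequality shows that the guess is wrong with probability at least
$1-\frac18-\frac{\log2}{\log3}>\frac15$. If $M=2$, Le Cam's two-point bound and
Pinsker's inequality give at least $\frac12(1-\sqrt{(\log2)/16})>\frac15$. See
\cite[Chapter~2]{Tsybakov} for these inequalities.
\end{proof}

Finally, we recall the mean parametrization of an exponential family.

\begin{thm}[{\cite[Theorems~2.2 and~3.6]{Brown}}]\label{thm:mean}
For a bounded exponential family \eqref{eq:family}, let $\Omega$ be the interior
of the convex hull of the support of $\mu\circ T^{-1}$. The function $A$ is
smooth, and $\nabla A(\theta)$ and $\nabla^2A(\theta)$ are the mean and the
covariance matrix of $T$ under $f_\theta$. The latter is positive definite, and
$\nabla A$ is a bijection from $\R^D$ onto $\Omega$.
\end{thm}

By the inverse function theorem, the inverse of $\nabla A$ is smooth as well.

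\section{Learning exponential families}\label{sec:exp}

Fix a bounded exponential family $\sE$ of dimension $D$. The set $\Omega$ is
nonempty, open, bounded, and convex. After translating $T$ and deleting a null
set from $\sX$, we may assume that
\[
 0\in\Omega\qquad\text{and}\qquad T(x)\in\overline\Omega\quad\text{for all }x\in\sX.
\]
For $\eta\in\Omega$, let $p_\eta$ be the member of $\sE$ under which $T$ has mean
$\eta$, let $\E_\eta$ denote expectation over samples from $p_\eta$, and let
$C_\eta$ be the covariance matrix of $T$ under $p_\eta$. The standardized
statistic
\[
 Z_\eta(x)=C_\eta^{-1/2}(T(x)-\eta)
\]
satisfies, for every $z\in\R^D$,
\begin{equation}\label{eq:isotropy}
 \E_\eta Z_\eta(X)=0,\qquad \E_\eta\langle z,Z_\eta(X)\rangle^2=|z|^2,\qquad
 \E_\eta|Z_\eta(X)|^2=D.
\end{equation}

\subsection{Proof of the upper bound in Theorem~\ref{thm:exp}}

Each set $\{f_\theta>f_{\theta'}\}$ has the form $\{u>0\}$, with $u$ in the span
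of $1$ and the coordinates of $T$. By Lemma~\ref{lem:union}, the Yatracos class
has VC-dimension at most $4(D+1)$. Now apply Theorem~\ref{thm:vc}. \qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:exp}}

Since $9+4\sqrt{n/D}\le13\max\{1,\sqrt{n/D}\}$ and $27/(2048\cdot13)>1/1000$, it
is enough to prove the following.

\begin{prop}\label{prop:lower}
For every $n\ge1$,
\[
 \sR_n(\sE)\ge\frac{27}{2048}\cdot\frac1{9+4\sqrt{n/D}}.
\]
\end{prop}

A general family has no obvious member around which to build a packing, so we
choose the mean at random. Fix $s\in(0,1)$. In this subsection, $\E$ and $\Prob$
without a subscript refer to the following experiment: $\eta$ is uniform on
$s\Omega$, and given $\eta$, the points $X,X_1,\dots,X_n$ are independent with
density $p_\eta$. The estimator sees $X_1,\dots,X_n$ and is evaluated at $X$. We
write $Z=Z_\eta(X)$.

We will show that every estimator makes a sizeable relative error at $X$ on an
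event that carries most of $\E|Z|^2=D$. The danger is that this event could be
very rare. We exclude this by bounding $\E|Z|^3$. Both steps come from moving
the mean a little towards $T(x)$. For a function $U$ on $\Omega\times\sX$, define
\[
 \partial U(\eta,x)=\lim_{t\downarrow0}
 \frac{U((1-t)\eta+tT(x),\,x)-U(\eta,x)}{t}.
\]
Call $U$ \emph{admissible} if it is measurable and nonnegative, $\partial U$
exists everywhere, and on each compact convex subset of $\Omega$ the functions
$U(\cdot,x)$ are Lipschitz with a constant independent of $x$.

\begin{lem}\label{lem:contract}
If $U$ is admissible and $\int U(\eta,x)\dif\mu(x)\le M$ for all
$\eta\in\Omega$, then
\[
 \E\int\partial U(\eta,x)\dif\mu(x)\le\frac{MD}{s}.
\]
\end{lem}

\begin{proof}
Let $u(\eta)=\int U(\eta,x)\dif\mu(x)$, let $0<t\le1/2$, and put
$s_t=(1-t)s+t<1$. For each $x$, the map $\eta\mapsto(1-t)\eta+tT(x)$ has
Jacobian $(1-t)^D$. It sends $s\Omega$ into $s_t\Omega$, because $\Omega$ is
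convex and $T(x)\in\overline\Omega$. Since $U\ge0$, a change of variables for
each $x$ gives
\[
 \int_{s\Omega}\int U((1-t)\eta+tT(x),x)\dif\mu(x)\dif\eta
 \le(1-t)^{-D}\int_{s_t\Omega}u.
\]
Subtract $\int_{s\Omega}u$ from both sides. As $u\le M$, the right side becomes
\begin{align*}
 \big((1-t)^{-D}-1\big)\int_{s\Omega}u+(1-t)^{-D}\int_{s_t\Omega\setminus s\Omega}u
 &\le M\big((1-t)^{-D}\vol(s_t\Omega)-\vol(s\Omega)\big)\\
 &=M\vol(s\Omega)\bigg(\Big(1+\frac{t}{s(1-t)}\Big)^D-1\bigg).
\end{align*}
Divide by $t\vol(s\Omega)$ and let $t\downarrow0$. The right side tends to
$MD/s$. On the left, the difference quotients are uniformly bounded, since all
the means involved lie in the compact set $s_{1/2}\overline\Omega\subset\Omega$
and $|T(x)-\eta|$ is at most the diameter of $\Omega$. The measure $\mu$ is
finite, so dominated convergence applies.
\end{proof}

The map from $\eta$ to the natural parameter $\theta$ has derivative
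$C_\eta^{-1}$. Hence $\nabla_\eta\log p_\eta(y)=C_\eta^{-1}(T(y)-\eta)$, and the
derivative in the direction $T(x)-\eta$ is
\begin{equation}\label{eq:score}
 \partial\log p_\eta(y)=\langle Z_\eta(x),Z_\eta(y)\rangle
 \qquad\text{for every fixed }y\in\sX.
\end{equation}
Because $T$ is bounded, $\log p_\eta(x)$, $Z_\eta(x)$, and their first
derivatives in $\eta$ are bounded uniformly in $x$ when $\eta$ ranges over a
compact subset of $\Omega$. We use this to check admissibility.

\begin{lem}\label{lem:third}
We have $\E|Z|^3\le4D^{3/2}/s$.
\end{lem}

\begin{proof}
Take $U(\eta,x)=p_\eta(x)|Z_\eta(x)|$. It is smooth in $\eta$ where
$\eta\ne T(x)$. Where $\eta=T(x)$, the path defining $\partial$ is constant and
$\partial U=0$. Thus $U$ is admissible, and $\int U\dif\mu\le\sqrt D$ by
\eqref{eq:isotropy}.

Fix $\eta$ and $x$, and write $v=T(x)-\eta$ and $z=Z_\eta(x)$. Let $Y$ have
density $p_\eta$, and put $Z'=Z_\eta(Y)$. We differentiate
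$C_\eta=\int(T-\eta)(T-\eta)\tp p_\eta\dif\mu$ in the direction $v$. The terms
from the two factors $T-\eta$ vanish, since $T-\eta$ has mean zero, so
\eqref{eq:score} gives
\[
 \partial C_\eta=\E_\eta\big\{(T(Y)-\eta)(T(Y)-\eta)\tp\langle z,Z'\rangle\big\}.
\]
As $|z|^2=v\tp C_\eta^{-1}v$ and $\partial v=-v$, it follows that
\[
 \partial|z|^2=-2|z|^2-v\tp C_\eta^{-1}(\partial C_\eta)C_\eta^{-1}v
 =-2|z|^2-\E_\eta\langle z,Z'\rangle^3.
\]
Also $\partial p_\eta(x)=p_\eta(x)|z|^2$ by \eqref{eq:score}. Therefore, for
$z\ne0$,
\[
 \frac{\partial U(\eta,x)}{p_\eta(x)}
 =|z|^3-|z|-\frac{\E_\eta\langle z,Z'\rangle^3}{2|z|}
 \ge|z|^3-|z|-\frac12\E_\eta\big\{\langle z,Z'\rangle^2|Z'|\big\},
\]
where we used $\langle z,Z'\rangle\le|z||Z'|$. The resulting inequality also
holds for $z=0$.

Now integrate over $x$ against $p_\eta$. By \eqref{eq:isotropy}, for fixed $Z'$
the integral of $\langle z,Z'\rangle^2$ is $|Z'|^2$. The last term thus
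integrates to $\frac12\E_\eta|Z'|^3$, which cancels only half of the first term:
\[
 \int\partial U(\eta,x)\dif\mu(x)\ge\frac12\E_\eta|Z_\eta(X)|^3-\sqrt D.
\]
Averaging over $\eta$ and applying Lemma~\ref{lem:contract} with $M=\sqrt D$, we
get $\E|Z|^3\le2D^{3/2}/s+2\sqrt D\le4D^{3/2}/s$.
\end{proof}

\begin{lem}\label{lem:error}
Let $\hat f$ be any estimator, and let $W=\hat f(X)/p_\eta(X)$. For
$0<\eps<1$,
\[
 \frac{1-\eps}{2\eps}\,\E\big\{|Z|^2\one_{\{|W-1|<\eps\}}\big\}
 \le\frac Ds+\frac{\sqrt{nD}}2.
\]
\end{lem}

\begin{proof}
Let $h\colon\R\to[0,1]$ equal $1$ on $(-\infty,1-\eps]$, equal $0$ on
$[1+\eps,\infty)$, and be linear in between. Take
\[
 U(\eta,x)=p_\eta(x)\int h\bigg(\frac{\hat f(x;y_1,\dots,y_n)}{p_\eta(x)}\bigg)
 \prod_{i=1}^np_\eta(y_i)\dif\mu^n(y),
\]
averaged also over the internal randomness of $\hat f$, if there is any. Then
$\int U\dif\mu\le1$.

For every real $b$, the function $\ell\mapsto h(be^{-\ell})$ is nondecreasing,
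is Lipschitz with constant $1/\eps$, and has one-sided derivatives everywhere.
Where $|be^{-\ell}-1|<\eps$, its derivative is
$be^{-\ell}/(2\eps)\ge(1-\eps)/(2\eps)$. We use this with $b=\hat f(x;y)$, which
does not depend on $\eta$, and $\ell=\log p_\eta(x)$, for which
$\partial\ell=|Z_\eta(x)|^2\ge0$. It shows that $U$ is admissible and, by
dominated convergence, that $\partial$ may be taken under the integral sign. The
product rule and \eqref{eq:score} give
\begin{equation}\label{eq:vt}
 \E\int\partial U(\eta,x)\dif\mu(x)\ge
 \frac{1-\eps}{2\eps}\,\E\big\{|Z|^2\one_{\{|W-1|<\eps\}}\big\}
 +\E\{h(W)|Z|^2\}+\E\{h(W)S\},
\end{equation}
where $S=\sum_{i=1}^n\langle Z,Z_\eta(X_i)\rangle$.

The middle term on the right is nonnegative. Given $\eta$ and $X$, the summands
of $S$ are independent, with mean $0$ and variance $|Z|^2$. So $\E S=0$ and
$\E S^2=nD$, and since $0\le h\le1$,
\[
 \E\{h(W)S\}\ge-\E\max\{-S,0\}=-\tfrac12\E|S|\ge-\tfrac12\sqrt{nD}.
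\]
The left side of \eqref{eq:vt} is at most $D/s$ by Lemma~\ref{lem:contract}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix an estimator $\hat f$, and choose $\eps=(1+8/s+4\sqrt{n/D})^{-1}$, so that
\[
 \frac{1-\eps}{2\eps}=\frac4D\bigg(\frac Ds+\frac{\sqrt{nD}}2\bigg).
\]
Let $B$ be the event $|W-1|\ge\eps$. By Lemma~\ref{lem:error}, the complement of
$B$ contributes at most $D/4$ to $\E|Z|^2=D$. H\"older's inequality and
Lemma~\ref{lem:third} then yield
\[
 \Big(\frac{3D}4\Big)^3\le\big(\E\{|Z|^2\one_B\}\big)^3
 \le\big(\E|Z|^3\big)^2\Prob\{B\}\le\frac{16D^3}{s^2}\Prob\{B\}.
\]
Hence $\Prob\{B\}\ge27s^2/1024$. Given $\eta$, the point $X$ is independent of
$\hat f$ and has the positive density $p_\eta$, so
\[
 \sup_{f\in\sE}\E_f\TV(\hat f,f)\ge\E\TV(\hat f,p_\eta)=\tfrac12\E|W-1|
 \ge\frac{27s^2}{2048}\cdot\frac1{1+8/s+4\sqrt{n/D}},
\]
where $\E_f$ denotes expectation over samples from $f$. Let $s\uparrow1$.
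\end{proof}

\subsection{Examples and a counterexample}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Each class is an exponential family on a finite set, so we only have to find its
dimension.

For (i), the case $H=\emptyset$ is trivial. Otherwise give $x$ the mass $g(x)$,
and note that $1$ and the functions $x_S$, $S\in H$, are linearly independent.

For (ii), the Hammersley--Clifford theorem \cite[Theorem~3.9]{Lauritzen} says
that a positive distribution is a Markov random field on the graph exactly when
its logarithm is a sum of functions, each depending on the coordinates in one
clique. For each $i$, choose a basis of the functions of $x_i$ that contains the
constant $1$. The products of these basis functions are linearly independent.
The sums in question are spanned by the products whose nonconstant factors are
indexed by a clique, and there are $D$ of those besides the constant.

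For (iii), let $T$ be the indicator vector of the independent set. It takes the
value $0$ and all $d$ standard basis vectors, so the dimension is $d$.
\end{proof}

The gamma densities $\gamma_\lambda(x)=\lambda^ax^{a-1}e^{-\lambda x}/\Gamma(a)$
on $(0,\infty)$, with $a>0$ fixed and $\lambda>0$ unknown, form a
one-dimensional exponential family $\sE_a$ with the unbounded statistic $x$.
Letting $a\downarrow0$ in the next result shows that the lower bound of
Theorem~\ref{thm:exp} does not extend to unbounded statistics with any positive
constant.

\begin{prop}\label{prop:gamma}
If $na\ge2$, then $\sR_n(\sE_a)\le\sqrt{2a/n}$.
\end{prop}

\begin{proof}
The derivative of $\gamma_\lambda(x)$ with respect to $\log\lambda$ is
$(a-\lambda x)\gamma_\lambda(x)$, whose $L^1$-norm is at most $2a$. Hence
$\TV(\gamma_\lambda,\gamma_{\lambda'})\le a|\log(\lambda/\lambda')|$. Let
$\hat\lambda=na/\sum_iX_i$ and $Y=\lambda/\hat\lambda$. Then $naY$ is a standard
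gamma variable with shape $na$, so $\E Y=1$ and $\E Y^{-1}=na/(na-1)$. From
$(\log y)^2\le y-2+1/y$ we get $\E(\log Y)^2\le1/(na-1)$. The risk of
$\gamma_{\hat\lambda}$ is therefore at most $a/\sqrt{na-1}\le\sqrt{2a/n}$.
\end{proof}

\section{Learning graphical models with unknown graphs}\label{sec:graphs}

If $m=0$ in Theorem~\ref{thm:graphs}(ii), then $\sH=\{\emptyset\}$, the class has
a single member, and both sides vanish. We assume $m\ge1$ in that part from now
on.

\subsection{Proof of the upper bounds in Theorem~\ref{thm:graphs}}

For normal densities $f,f'$ with graphs $G,G'\in\sG$, the function $\log(f/f')$
lies in the span of $1$, the $x_i$, the $x_i^2$, and the $x_ix_j$ with
$\{i,j\}\in E(G)\cup E(G')$. So Lemma~\ref{lem:union} applies to the Yatracos
class of $\sF_\sG$, with $J=|\sG|^2$ and $v=2m+2d+1$. For $f\in\sJ_H$ and
$f'\in\sJ_{H'}$, the function $\log(f/f')$ lies in the span of $1$ and the $x_S$
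with $S\in H\cup H'$, and we take $J=|\sH|^2$ and $v=2m+1$.
Theorem~\ref{thm:vc} gives both bounds. \qed

\subsection{A packing for an arbitrary collection of supports}

The following proposition takes the place of the Gilbert--Varshamov bound.

\begin{prop}\label{prop:packing}
Let $\sH$ be a nonempty collection of subsets of a finite set $\Lambda$, with
$m=\max_{H\in\sH}|H|\ge1$. There is a finite set $Q\subseteq[0,\infty)^\Lambda$
such that
\begin{enumerate}[label=(\roman*)]
\item each $a\in Q$ has $|a|\le1$ and vanishes outside some member of $\sH$;
\item $|a-b|\ge1/6$ for distinct $a,b\in Q$;
\item $\log|Q|\ge(m+\log|\sH|)/12$, and in particular $|Q|\ge2$.
\end{enumerate}
\end{prop}

A collection of sets is \emph{down-closed} if it contains all subsets of its
members. We encode the members of such a collection one element at a time,
giving an element a large weight when it is rare among the sets that remain.

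\begin{lem}\label{lem:weights}
Let $\sD$ be a nonempty down-closed collection of subsets of a finite set
$\Lambda$. There are vectors $a(F)\in[0,\infty)^\Lambda$, for $F\in\sD$, such that
$a(F)$ vanishes outside $F$, $|a(F)|^2\le\log|\sD|$, and
\begin{equation}\label{eq:spread}
 \sum_{F\in\sD}e^{-8|a(F)-b|^2}\le\sqrt{|\sD|}\qquad\text{for every }b\in\R^\Lambda.
\end{equation}
\end{lem}

\begin{proof}
We use induction on $|\Lambda|$. If $\Lambda$ is empty, then
$\sD=\{\emptyset\}$ and both sides of \eqref{eq:spread} equal $1$. Otherwise fix
$j\in\Lambda$, and let
\[
 \sD_0=\{F\in\sD\colon j\notin F\},\qquad
 \sD_1=\{F\setminus\{j\}\colon j\in F\in\sD\}.
\]
These are down-closed collections on $\Lambda\setminus\{j\}$, with
$\sD_1\subseteq\sD_0$ and $|\sD_0|+|\sD_1|=|\sD|$. If $\sD_1$ is empty, take the
vectors for $\sD_0$ and give them $j$th coordinate $0$.

Otherwise, let $p=|\sD_1|/|\sD|\in(0,1/2]$ and $\tau=\sqrt{\log(1/p)}$. If
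$j\notin F$, let $a(F)$ be the vector of $F$ in $\sD_0$, with $j$th coordinate
$0$. If $j\in F$, let $a(F)$ be the vector of $F\setminus\{j\}$ in $\sD_1$, with
$j$th coordinate $\tau$. The norm bound holds because
$\log|\sD_1|+\tau^2=\log|\sD|$. By the induction hypothesis, the sum in
\eqref{eq:spread} is at most
\[
 \sqrt{|\sD|}\,\Big(\sqrt{1-p}\,e^{-8b_j^2}+\sqrt p\,e^{-8(\tau-b_j)^2}\Big).
\]
Note that $e^{-8(\tau/2)^2}=p^2$. If $b_j\le\tau/2$, the expression in
parentheses is at most $1-p/2+p^{5/2}\le1$. If $b_j>\tau/2$, it is at most
$p^2+\sqrt p\le1/4+1/\sqrt2<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:packing}]
Let $\sD$ consist of all subsets of members of $\sH$, and let $N=|\sD|$. Then
$N\ge\max\{2^m,|\sH|\}$, so $3\log N\ge m+\log|\sH|$. Take the vectors of
Lemma~\ref{lem:weights}. By \eqref{eq:spread}, for any $b$ there are at most
$N^{3/4}$ sets $F\in\sD$ with $|a(F)-b|^2\le(\log N)/32$.

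Repeatedly select a remaining set $F$, and discard every $F'$ with
$|a(F')-a(F)|^2\le(\log N)/32$, including $F$ itself. At least $N^{1/4}$ sets are
selected. Let $Q$ consist of their vectors divided by $\sqrt{\log N}$. These have
norm at most $1$, and their mutual distances exceed $1/\sqrt{32}>1/6$.
\end{proof}

\subsection{Proof of the lower bounds in Theorem~\ref{thm:graphs}}

The next lemma turns a packing of functions into a lower bound on the risk. It
adapts the expansion and the fourth moment argument of \cite[Section~4.1]{DMR},
with a single exponential moment in place of the Hanson--Wright inequality. All
integrals and norms $\|\cdot\|_p$ in this subsection are with respect to $\nu$.

\begin{lem}\label{lem:tilt}
Let $\nu$ be a probability measure, and let $u_1,\dots,u_M$, with $M\ge2$,
satisfy
\[
 \int u_i=0,\qquad\int e^{|u_i|}\le4,\qquad
 \|u_i-u_j\|_2\ge\frac1{24}\quad(i\ne j).
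\]
Suppose that for all $i$ and all $\delta\in(0,1/2]$, the class $\sF$ contains the
distribution whose $\nu$-density is proportional to $e^{\delta u_i}$. Then
$\sR_n(\sF)\ge c\min\{1,\sqrt{(\log M)/n}\}$.
\end{lem}

\begin{proof}
We have $\int|u_i|^k\le4\,k!$ for every integer $k\ge1$. Thus
$\|u_i-u_j\|_2\le2\sqrt8<6$ and $\|u_i-u_j\|_4^2\le4\sqrt{96}<40$. By H\"older's
inequality, for $i\ne j$,
\[
 \|u_i-u_j\|_1\ge\frac{\|u_i-u_j\|_2^3}{\|u_i-u_j\|_4^2}\ge\kappa,
 \qquad\text{where }\kappa=\frac1{40\cdot24^3}.
\]
Let $0<\delta\le\kappa/32$, and put $z_i=\int e^{\delta u_i}$ and
$g_i=e^{\delta u_i}/z_i$. Since
$0\le e^{\delta u_i}-1-\delta u_i\le\delta^2e^{|u_i|}$, we have
$1\le z_i\le1+4\delta^2$ and
\[
 \|g_i-1-\delta u_i\|_1\le\|g_i-e^{\delta u_i}\|_1+\|e^{\delta u_i}-1-\delta u_i\|_1
 =2(z_i-1)\le8\delta^2.
\]
It follows that $\TV(g_i,g_j)\ge\frac12(\kappa\delta-16\delta^2)\ge\kappa\delta/4$.

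Next, convexity gives
$|e^{\delta u_i}-1|\le e^{\delta|u_i|}-1\le2\delta e^{|u_i|/2}$, so
$\|e^{\delta u_i}-1\|_2\le4\delta$. Using $\int(u_i-u_j)=0$ and the
Cauchy--Schwarz inequality,
\[
 \KL(g_i\|g_j)=\frac\delta{z_i}\int(e^{\delta u_i}-1)(u_i-u_j)+\log\frac{z_j}{z_i}
 \le24\delta^2+4\delta^2=28\delta^2.
\]
Choose $\delta=\min\{\kappa/32,\sqrt{(\log M)/(224n)}\}$. Then
Lemma~\ref{lem:fano} gives $\sR_n(\sF)\ge\kappa\delta/40$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:graphs}\textup{(i)}]
It suffices to treat the smaller class $\sF'_\sG$. Let $\Lambda$ be the set of
subsets of $[d]$ of size one or two. Proposition~\ref{prop:packing}, applied to
$\{H(G)\colon G\in\sG\}$, gives a set $Q$ with
$\log|Q|\ge(m+d+\log|\sG|)/12$.

Let $\nu$ be the standard normal distribution on $\R^d$. The functions
$\phi_{\{i\}}(x)=(x_i^2-1)/\sqrt2$ and $\phi_{\{i,j\}}(x)=x_ix_j$, $i\ne j$, have
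mean zero and are orthonormal. For $a\in Q$, set
\[
 u_a(x)=\frac14\sum_{S\in\Lambda}a_S\phi_S(x)=x\tp Bx-\tr B,
\]
where $B$ is symmetric, with $B_{ii}=a_{\{i\}}/(4\sqrt2)$ and
$B_{ij}=a_{\{i,j\}}/8$. Then $\|u_a-u_b\|_2=|a-b|/4\ge1/24$ for distinct
$a,b\in Q$.

The eigenvalues $\lambda_i$ of $B$ satisfy
$\sum_i\lambda_i^2=\sum_{i,j}B_{ij}^2=|a|^2/32\le1/32$. In particular,
$|\lambda_i|<1/4$. Diagonalizing $B$ and using $-t-\log(1-t)\le t^2$ for
$|t|\le1/2$, we obtain
\[
 \log\int e^{\pm u_a}=\frac12\sum_{i=1}^d\big(\mp2\lambda_i-\log(1\mp2\lambda_i)\big)
 \le2\sum_{i=1}^d\lambda_i^2\le\frac1{16}.
\]
Hence $\int e^{|u_a|}\le2e^{1/16}<4$.

For $0<\delta\le1/2$, the distribution with $\nu$-density proportional to
$e^{\delta u_a}$ is normal, with mean zero and positive definite inverse
covariance matrix $I-2\delta B$. It belongs to $\sF'_\sG$, because $a$ vanishes
outside $H(G)$ for some $G\in\sG$. Lemma~\ref{lem:tilt} completes the proof.
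\end{proof}

On the cube, a polynomial of high degree and unit variance can have a huge
exponential moment. We avoid such polynomials by the classical device of giving
the coefficients random signs (see~\cite{Kahane}). The vectors in $Q$ are
nonnegative, so changing signs cannot bring them closer together.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:graphs}\textup{(ii)}]
Let $\Lambda$ be the set of nonempty subsets of $[d]$, and let $Q$ be given by
Proposition~\ref{prop:packing} for $\sH$. Let $\nu$ be uniform on $\{-1,1\}^d$,
so that the functions $x_S$, $S\in\Lambda$, have mean zero and are orthonormal.

Fix $a\in Q$, and let $\sigma_S$, $S\in\Lambda$, be independent uniform signs.
For every $x\in\{-1,1\}^d$,
\[
 \E\cosh\Big(\sum_S\sigma_Sa_Sx_S\Big)=\prod_S\cosh a_S\le e^{|a|^2/2}\le\sqrt e.
\]
Averaging over $x$, we see that there is a choice of signs $\sigma^a$ for which
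$u_a(x)=\sum_S\sigma^a_Sa_Sx_S$ satisfies $\int\cosh u_a\le\sqrt e$. Then
$\int u_a=0$ and $\int e^{|u_a|}\le2\sqrt e<4$. For distinct $a,b\in Q$,
\[
 \|u_a-u_b\|_2^2=\sum_S(\sigma^a_Sa_S-\sigma^b_Sb_S)^2\ge\sum_S(a_S-b_S)^2\ge\frac1{36}.
\]
Each $a\in Q$ vanishes outside some $H\in\sH$, and the distribution proportional
to $e^{\delta u_a}$ then lies in $\sJ_H$. Lemma~\ref{lem:tilt} applies with
$\log M\ge(m+\log|\sH|)/12$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We close with three questions that our results leave open.

\begin{enumerate}[label=\textit{\arabic*.}]
\item \textit{Unbounded statistics.} Theorem~\ref{thm:exp} shows that the bound
of Theorem~\ref{thm:vc}, truncated at $1$, is tight for every bounded exponential
family. This is a partial answer to the second open problem of~\cite{DMR}, which
asks for a characterization of all such classes. Among unbounded families, normal
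graphical models obey the dimension formula with universal constants, and gamma
families with small shape do not. Does the formula hold whenever $A(\theta)$ is
finite for all $\theta\in\R^D$?

\item \textit{A common generalization.} Theorem~\ref{thm:graphs} uses statistics
that are orthonormal under one reference distribution, while
Theorem~\ref{thm:exp} needs nothing of the kind. What is the rate for an
arbitrary finite union of bounded exponential families? It cannot depend only on
their number and dimensions, since many distinct families can lie inside a single
family of dimension two.

\item \textit{The best constant.} We have not optimized the factor $1/1000$ in
Theorem~\ref{thm:exp}. What is its best value when $D$ and $n/D$ are both large,
and which families of a given dimension are the easiest to learn?
\end{enumerate}

\end{document}
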